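\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand\abstractname{}

\begin{document}

\begin{center}
{\LARGE Embedding a triple system\\[1mm] in a finite projective plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\begin{center}
Every finite Steiner triple system, complete or partial,\\
can be embedded in a finite projective plane.
\end{center}
\end{abstract}

Given a finite partial Steiner triple system and any sufficiently large odd prime power $q$, we will construct a projective plane of order $q^2$ containing a copy of the system in which the collinear triples are exactly the blocks. Blocks of size greater than $3$ are also allowed, as long as no point lies in three of them. The construction rests on the following fact, proved below: if $q$ is odd and $q>4^{k(k-1)}$, then any $k$ pairwise skew lines of $PG(3,q)$ belong to a spread.

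In the 1970s, Erd\H{o}s and Welsh asked whether every finite partial linear space embeds in a finite projective plane (see \cite{MW}). If infinite planes are admitted, the answer is given by Hall's free completion \cite{Hall}. The closest result in the finite case is due to Moorhouse and Williford \cite{MW}, who embedded every finite partial linear space in a finite translation net; their nets are not shown to extend to planes. Some particular configurations have been found in planes of the ``wrong'' characteristic, such as the Fano plane \cite{Neumann,FJ} and the plane of order $3$ \cite{CM}. To our knowledge, the question has remained open even for Steiner triple systems. We settle this case; the question for arbitrary partial linear spaces is not settled here.

Notation:
\begin{itemize}
\item $q$ is an odd prime power, $F:=GF(q)$, and $K:=GF(q^2)$. For $x\in K$ we put $\bar x:=x^q$ and $N(x):=x\bar x\in F$.
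\item $\chi$ is the quadratic character of $F$, with $\chi(0)=0$.
\item $V:=K^2$ is regarded as a $4$-dimensional space over $F$. Its $2$-dimensional $F$-subspaces, that is, the lines of $PG(3,q)$, are called \emph{$2$-spaces}. Two of them are \emph{skew} if they have only the zero vector in common.
\item A \emph{partial spread} is a set of pairwise skew $2$-spaces. It is a \emph{spread} if its members cover $V$.
\item For a spread $S$, the vectors of $V$ and the cosets of the members of $S$ are the points and the lines of an affine plane of order $q^2$ \cite{Andre}. Its projective completion is denoted by $\pi(S)$.
\item Every $F$-linear map from $K$ to $K$ can be written uniquely as $x\mapsto ax+b\bar x$ with $a,b\in K$. It is singular if and only if $N(a)=N(b)$, because $x\mapsto\bar x/x$ maps $K\setminus\{0\}$ onto the set of elements of norm $1$.
\item $Y:=\{0\}\times K$. The $2$-spaces skew to $Y$ are
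$$U(a,b):=\{(x,\,ax+b\bar x)\mid x\in K\},\qquad a,b\in K.$$
By the previous item, $U(a,b)$ and $U(a',b')$ are skew if and only if $N(a-a')\ne N(b-b')$.
\item $D:=\{Y\}\cup\{U(m,0)\mid m\in K\}$ is the \emph{regular spread}.
\item A \emph{partial linear space} is a finite set of points with a family of subsets, called lines, such that every line has at least two points and two points lie on at most one line. A line is \emph{long} if it has at least four points. In a partial Steiner triple system, every line has exactly three points.
\item An \emph{embedding} of a partial linear space $\mathcal L$ in a plane is an injective map of points under which three distinct points become collinear if and only if they lie on a line of $\mathcal L$.
\item For $a\in K$ and $r\in F$, the \emph{component} $R(a,r)\subset D$ and its \emph{opposite} $R'(a,r)$ are
$$R(a,r):=\{U(m,0)\mid N(m-a)=r\},\qquad R'(a,r):=\{U(a,c)\mid N(c)=r\}.$$
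\end{itemize}
For $r\neq 0$, the sets $R(a,r)$ and $R'(a,r)$ are a regulus and its opposite regulus; for $r=0$ they coincide and have one member. Exchanging a regulus for its opposite is a classical way to obtain non-Desarguesian planes. One exchange in $D$ gives the Hall plane \cite{Hall,Ostrom}, exchanges in components with a common value of $a$ give Andr\'e planes \cite{Andre}, and exchanges in arbitrary disjoint components give the subregular planes studied by Bruck and Orr \cite{Bruck,Orr}. The same operation is known in coding theory as switching, and Etzion and Vardy \cite{EV} applied it to several disjoint components of the Hamming code at once. Our plan is taken from Avgustinovich and Krotov \cite{AK}, who embedded an arbitrary $1$-error-correcting code in a perfect code. They assign a separate component to each nonzero codeword, prove that these components are disjoint, and switch all of them. Here the regular spread takes the place of the Hamming code, and a separate component is assigned to each block. As in \cite{MW}, points will be represented by vectors and blocks by cosets.

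The first two lemmas are standard facts about reguli in a regular spread (cf.\ \cite{Bruck,Orr}). We prove them in the form needed below.

\begin{lemma}\label{l:switch}
The sets $R(a,r)$ and $R'(a,r)$ are partial spreads that cover the same vectors.
\end{lemma}
\begin{proof}
All members of both sets lie in
$$Q:=\{(x,y)\in V\mid N(y-ax)=rN(x)\}.$$
A nonzero vector $(x,y)\in Q$ has $x\ne0$. It lies in $U(m,0)$ only for $m=y/x$, and this $m$ satisfies $N(m-a)=r$. It lies in $U(a,c)$ only for $c=(y-ax)/\bar x$, and this $c$ satisfies $N(c)=r$. So each of the two sets covers every nonzero vector of $Q$ exactly once.
\end{proof}

Define
$$h(d,r,r'):=(d+r-r')^2-4dr=d^2+r^2+r'^2-2dr-2dr'-2rr'.$$

\begin{lemma}\label{l:crit}
If $h(N(a'-a),r,r')$ is a nonzero square in $F$, then the components $R(a,r)$ and $R(a',r')$ are disjoint.
\end{lemma}
\begin{proof}
Put $d:=N(a'-a)$ and suppose that $N(m-a)=r$ and $N(m-a')=r'$ for some $m\in K$. The element $w:=(m-a)\overline{(a'-a)}$ satisfies $w\bar w=dr$ and $w+\bar w=d+r-r'$. Hence $h(d,r,r')=(w-\bar w)^2$. If this is a square in $F$, then $w-\bar w\in F$. Conjugation changes the sign of $w-\bar w$ and $q$ is odd, so $w-\bar w=0$. Thus $h(d,r,r')=0$, a contradiction.
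\end{proof}

A given $2$-space $U(a,b)$ belongs to $R'(a,N(b))$, so it can be brought into the spread by switching one component. For several $2$-spaces, the required components may intersect. We will separate them by a linear transformation of $V$, chosen in two steps.

\begin{lemma}\label{l:normal}
If $q>k$, then every partial spread of size $k$ can be mapped, by an invertible $F$-linear transformation of $V$, to a partial spread $\{U(a_i,b_i)\}_{i=1}^k$ such that
\begin{equation}\label{eq:normal}
a_i\ne a_j,\qquad b_i\ne b_j,\qquad N(a_i-a_j)\ne N(b_i-b_j)\qquad\text{for all } i\neq j.
\end{equation}
\end{lemma}
\begin{proof}
There are $(q^2+1)(q^2+q+1)$ $2$-spaces in all, and fewer than $(q+1)(q^2+q+1)$ of them fail to be skew to a given one. Since $k(q+1)<q^2+1$, some $2$-space is skew to all members of the partial spread, and we may assume that it is $Y$. The members are then the graphs of $F$-linear maps $M_1,\ldots,M_k$ from $K$ to $K$ whose pairwise differences are invertible.

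For an invertible $F$-linear map $g$ of $K$, the transformation $(x,y)\mapsto(x,g(y))$ replaces each $M_i$ by $gM_i$. There are $(q^2-1)(q^2-q)$ invertible maps, and $2(q^2-1)$ of them have the form $x\mapsto ax$ or $x\mapsto b\bar x$. So, for each pair $i<j$, exactly $2(q^2-1)$ choices of $g$ give $g(M_i-M_j)$ one of these two forms. As $k(k-1)<q^2-q$, some $g$ does so for no pair. This gives the first two conditions in (\ref{eq:normal}). The third one says that the members are skew.
\end{proof}

The next lemma is the main step. It uses Weil's bound \cite[Theorem~5.41]{LN} in the following form: if $f\in F[\tau]$ has degree $\delta\geq1$ and no repeated roots, then
\begin{equation}\label{eq:weil}
\Bigl|\sum_{\tau\in F}\chi(f(\tau))\Bigr|\le(\delta-1)\sqrt q .
\end{equation}

\begin{lemma}\label{l:disj}
Let $k\ge2$ and $q>4^{k(k-1)}$, and let $a_1,\ldots,a_k,b_1,\ldots,b_k\in K$ satisfy {\rm(\ref{eq:normal})}. Then there is $z\in K$ such that the components $R(a_i,N(b_i+z))$, $i=1,\ldots,k$, are pairwise disjoint.
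\end{lemma}
\begin{proof}
Put $n:=k(k-1)/2$, so that $q>16^n$. By Lemma~\ref{l:crit}, it is enough to find $z$ for which all the $n$ values
$$h_{ij}(z):=h\bigl(N(a_j-a_i),\,N(b_i+z),\,N(b_j+z)\bigr),\qquad i<j,$$
are nonzero squares. Fix $\theta\in K\setminus F$ and write $z=s+t\theta$ with $s,t\in F$. Then $h_{ij}$ becomes a polynomial in $s,t$ with coefficients in $F$. We will show that these polynomials define distinct nonsingular conics, restrict them to a suitable line, and apply (\ref{eq:weil}).

Over the algebraic closure of $F$, we can use $u:=s+t\theta$ and $v:=s+t\bar\theta$ as coordinates. In these coordinates, $N(b+z)=(u+b)(v+\bar b)$. Fix $i<j$ and put
$$d:=N(a_j-a_i),\qquad e:=b_j-b_i,\qquad X:=u+b_i,\qquad Z:=v+\bar b_i .$$
We have $N(b_i+z)=XZ$ and $N(b_j+z)=XZ+\bar eX+eZ+N(e)$, whence
\begin{equation}\label{eq:conic}
h_{ij}=W^2-4dXZ,\qquad\text{where } W:=d-N(e)-\bar eX-eZ .
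\end{equation}
By (\ref{eq:normal}), $d\neq0$ and $d\ne N(e)$. The second inequality shows that the homogenizations of $W$, $X$, $Z$ are linearly independent. Therefore (\ref{eq:conic}) defines a nonsingular projective conic $C_{ij}$.

By (\ref{eq:conic}), the line $u+b_i=0$ is tangent to $C_{ij}$. Since $h$ is symmetric, so is the line $u+b_j=0$. All lines of the form $u+b=0$ pass through one point at infinity, and in odd characteristic a nonsingular conic has at most two tangents through any point. So $C_{ij}$ determines the set $\{b_i,b_j\}$. As $b_1,\ldots,b_k$ are distinct, the $n$ conics are distinct, and any two of them have at most four common points.

Return to the coordinates $s,t$. Each conic has at most two points at infinity, and $2n<q+1$. So we can choose a point $P$ at infinity that is defined over $F$ and lies on none of the conics. Among the $q$ affine lines through $P$ defined over $F$, at most $2n$ are tangent to one of the conics, and at most $2n(n-1)$ pass through a common point of two conics. Since $2n^2<q$, one of the lines does neither. Parametrize it linearly by $\tau\in F$. The restrictions of the $h_{ij}$ to this line are polynomials $f_1,\ldots,f_n\in F[\tau]$ of degree exactly $2$ whose product has no repeated roots.

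Expanding the product and applying (\ref{eq:weil}) to $\prod_{l\in I}f_l$ for every nonempty $I\subset\{1,\ldots,n\}$, we get
$$\sum_{\tau\in F}\prod_{l=1}^n\bigl(1+\chi(f_l(\tau))\bigr)\ \ge\ q-\sqrt q\sum_{I}2|I|\ =\ q-n2^n\sqrt q .$$
At most $2n$ values of $\tau$ are roots of some $f_l$, and each of them contributes at most $2^{n-1}$ to the sum. So the other values contribute at least $q-n2^n(\sqrt q+1)$. This is positive because $\sqrt q>4^n\ge n2^n+1$. Hence $\chi(f_l(\tau))=1$ for some $\tau$ and all $l$, and the corresponding $z$ is as required.
\end{proof}

It remains to turn a partial linear space into a partial spread. For a triple system, one only has to place the points in $V$ in general position and take the directions of the planes spanned by the blocks. Long lines need a little more care.

\begin{lemma}\label{l:real}
There is an absolute constant $c_0$ with the following property. Let a partial linear space have $m$ points and $k\ge2$ lines, let every line have at least three points, and let no point lie on three long lines. If $q>c_0(m+k)^2$, then one can assign distinct vectors $w_p\in V$ to the points $p$ and pairwise skew $2$-spaces $U_\ell$ to the lines $\ell$ so that
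\begin{equation}\label{eq:real}
w_p-w_{p'}\in U_\ell\qquad\text{whenever } p,p'\in\ell .
\end{equation}
\end{lemma}
\begin{proof}
Identify $V$ with $F^2\times F^2$. For each long line $\lambda$, take a $2\times2$ matrix $M_\lambda$ and a column $c_\lambda$ of length $2$ whose entries are indeterminates. Let $U_\lambda$ be the graph of $x\mapsto M_\lambda x$, and let $\Pi_\lambda$ be the graph of $x\mapsto M_\lambda x+c_\lambda$. Define $w_p$ as follows.
\begin{itemize}
\item If $p$ is on no long line, then $w_p$ consists of four new indeterminates.
\item If $p$ is on exactly one long line $\lambda$, then $w_p:=(x_p,\,M_\lambda x_p+c_\lambda)$, where $x_p$ consists of two new indeterminates.
\item If $p$ is on two long lines $\lambda$ and $\mu$, then $w_p$ is given by the same formula with $x_p:=(M_\lambda-M_\mu)^{-1}(c_\mu-c_\lambda)$. This is the common point of $\Pi_\lambda$ and $\Pi_\mu$.
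\end{itemize}
For a line $\ell=\{p,p',p''\}$, let $U_\ell$ be generated by $w_{p'}-w_p$ and $w_{p''}-w_p$. Now (\ref{eq:real}) holds, and every $U_\ell$ comes with two generators (for a long line, the images of the standard basis vectors). We need values of the indeterminates in $F$ at which the following rational functions are all nonzero:
\begin{itemize}
\item[(i)] for every two lines, the determinant of their four generators;
\item[(ii)] for every two points $p$, $p'$, the first coordinate of $w_p-w_{p'}$.
\end{itemize}
For two long lines, (i) is $\pm\det(M_\lambda-M_\mu)$, which is not identically zero. All denominators are products of such determinants. Let us check that the other functions are not identically zero either. For this purpose we may take values in the algebraic closure of $F$.

Let $T$ be a set of points with at most two on each long line. Call a choice of positions $(x_p,y_p)$, $p\in T$, \emph{admissible} if the differences $x_p-x_{p'}$, taken over the unordered pairs in $T$, are nonzero and pairwise linearly independent. The admissible choices form a nonempty Zariski open set. We claim that

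\smallskip
(*) \emph{every admissible choice is attained by the vectors $w_p$, $p\in T$, at some values of the indeterminates for which all the matrices $M_\lambda-M_\mu$, $\lambda\ne\mu$, are invertible.}
\smallskip

\noindent Indeed, we must make $\Pi_\lambda$ pass through the positions of the points of $T\cap\lambda$. If there are two such points $p$, $p'$, this prescribes the value of $M_\lambda$ on the vector $x_p-x_{p'}$; otherwise it places no restriction on $M_\lambda$. In both cases a suitable $c_\lambda$ then exists. Two lines cannot share a pair of points. So, if both $M_\lambda$ and $M_\mu$ are restricted, they are prescribed on linearly independent vectors. Consequently $M_\lambda-M_\mu$ can still be any matrix. Each $\det(M_\lambda-M_\mu)$ is therefore a nonzero polynomial on the affine space of permitted collections of matrices, and all of them are nonzero at a general point of this space. At such a point, a vector $w_p$ of the third kind, with $p\in T$, has the required value automatically. For the first two kinds we assign it directly. This proves (*).

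Applying (*) to $T=\{p,p'\}$ shows that (ii) is not identically zero. For two three-point lines $\ell$ and $\ell'$, take $T=\ell\cup\ell'$; a long line meets each of them in at most one point. The determinant (i) is a nonzero polynomial in the positions of these five or six points, so it is nonzero for some admissible choice, and (*) applies. Finally, for a three-point line $\ell$ and a long line $\lambda$, take $T=\ell$. An admissible choice makes $U_\ell$ the graph of some matrix $M$ and places no restriction on the matrices of the long lines. So in the proof of (*) we can also require $\det(M_\lambda-M)\ne0$, which makes (i) nonzero.

There are at most $(m+k)^2$ functions in (i) and (ii), and each involves at most six of the vectors $w_p$. After clearing the denominators, they become nonzero polynomials over $F$ whose degrees are bounded by an absolute constant $c_0$. Their product has degree less than $q$, so it is nonzero at some point with coordinates in $F$.
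\end{proof}

\begin{theorem}
Let $q$ be an odd prime power.

{\rm(a)} If $k\ge2$ and $q>4^{k(k-1)}$, then every partial spread of size $k$ in $PG(3,q)$ is contained in a spread.

{\rm(b)} Let $\mathcal L$ be a partial linear space on $v$ points in which no point lies on three long lines; for example, a complete or partial Steiner triple system. If $q>2^{cv^4}$, where $c$ is an absolute constant, then $\mathcal L$ embeds in a projective plane of order $q^2$.
\end{theorem}
\begin{proof}
(a) The property of being contained in a spread is invariant under invertible $F$-linear transformations of $V$. By Lemma~\ref{l:normal}, we may assume that the partial spread is $\{U(a_i,b_i)\}_{i=1}^k$ and that (\ref{eq:normal}) holds. Take $z$ from Lemma~\ref{l:disj} and put $r_i:=N(b_i+z)$. The transformation $(x,y)\mapsto(x,y+z\bar x)$ takes $U(a_i,b_i)$ to $U(a_i,b_i+z)$, which belongs to $R'(a_i,r_i)$. Consider the set
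$$S:=\Bigl(D\setminus\bigcup_{i=1}^kR(a_i,r_i)\Bigr)\cup\bigcup_{i=1}^kR'(a_i,r_i).$$
The components $R(a_i,r_i)$ are disjoint subsets of the spread $D$, so they cover disjoint sets of nonzero vectors. By Lemma~\ref{l:switch}, each of these sets is covered exactly once by the corresponding opposite. Hence $S$ is a spread, and it contains every $U(a_i,b_i+z)$.

(b) Adding at most two isolated points, we may assume that $\mathcal L$ has three points not on a line. Declare every pair of points not yet on a line to be a line. Then give each two-point line a new third point of its own. The resulting partial linear space has $k$ lines and at most $v+k$ points, where $2\le k\le v(v-1)/2$. Its long lines, and its collinear triples of old points, are those of $\mathcal L$. If $c$ is large enough, then both Lemma~\ref{l:real} and part (a) apply. They give distinct vectors $w_p$ and a spread $S$ containing pairwise skew $2$-spaces $U_\ell$ that satisfy (\ref{eq:real}).

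We show that $p\mapsto w_p$ embeds $\mathcal L$ in $\pi(S)$. By (\ref{eq:real}), the points of a line $\ell$ are mapped into one coset of $U_\ell$, which is a line of $\pi(S)$. Now let $p$, $p'$, $p''$ be distinct old points not on a common line. The pairs $\{p,p'\}$ and $\{p,p''\}$ lie on two different lines $\ell$ and $\ell'$. So the nonzero vectors $w_{p'}-w_p$ and $w_{p''}-w_p$ belong to the different members $U_\ell$ and $U_{\ell'}$ of $S$, and $w_p$, $w_{p'}$, $w_{p''}$ are not collinear.
\end{proof}

\begin{remark}
Take the rows, the columns, and the symbols of a finite Latin square as the points of three disjoint lines, and take the entries as three-point lines. The Theorem applies to this space. So every finite Latin square can be drawn on three lines of a finite projective plane, in such a way that a row, a column, and a symbol are collinear exactly when they form an entry.
\end{remark}

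\begin{remark}
Part (a) also applies to configurations with many long lines. Suppose that a finite linear space with at least two lines is represented as in (\ref{eq:real}), by distinct vectors and pairwise skew $2$-dimensional subspaces of a $4$-dimensional space over some field of characteristic other than $2$. The existence of such a representation is expressed by finitely many polynomial equations and inequations with integer coefficients. By the Nullstellensatz, they have a solution in a finite field of odd characteristic, and hence in all its extensions. The proof of (b) then gives an embedding in a finite plane. For example, this covers every finite set of points of the quaternionic projective plane. Indeed, choose a line at infinity that avoids these points and the intersection points of the lines they span. The spanned lines become cosets of pairwise skew complex $2$-spaces in $\mathbb H^2=\mathbb C^4$.
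\end{remark}

The restriction on long lines comes from the dimension of $V$: any three points lie in a coset of a $2$-space, while four points in general position do not. An analogue of part (a) for $d$-dimensional subspaces of a $2d$-dimensional space, for arbitrarily large $d$, would remove the restriction and answer the question of Erd\H{o}s and Welsh in full. We do not know whether it holds even for $d=3$. Another natural problem is to find the least $N(v)$ such that every Steiner triple system on $v$ points embeds in a projective plane of order at most $N(v)$. A point of the system lies in $(v-1)/2$ blocks, so $N(v)\ge(v-3)/2$ whenever such systems exist; the Theorem gives $N(v)\le2^{O(v^4)}$.

\end{document}
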